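\documentclass[12pt]{amsproc}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\lsp}{(\E,\Lb,\B)}
\newcommand{\out}[1]{\Lb(#1\E^1)}
\newcommand{\ph}{\hat{\phi}}
\newcommand{\cp}{C_0(\T)\rtimes_{\ph}\F}

\begin{document}

\title[Labelled space $C^*$-algebras and partial crossed products]{A short proof that labelled space $C^*$-algebras are partial crossed products}
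\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Labelled space, tight spectrum, partial crossed product, simplicity}
\subjclass[2020]{Primary: 46L55, Secondary: 20M18, 46L05}

\begin{abstract}
An elementary proof is given of the theorem of de Castro and van Wyk that the $C^*$-algebra of a normal labelled space is the crossed product of a free group acting partially on the tight spectrum. It needs no description of the tight filters, no groupoid and no gauge action. Their simplicity criterion is then derived directly.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra given by generators and relations becomes much easier to study once a dynamical system is found behind it. For algebras generated by partial isometries, the system is often a partial action of a free group. This is so for Cuntz--Krieger and Exel--Laca algebras \cite{EL,ELQ} and for graph algebras \cite{CL}.

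The labelled space $C^*$-algebras of Bates and Pask \cite{BP}, with the definition adopted in \cite{BCP,BCM2}, generalize these examples. De Castro and van Wyk \cite[Section 4]{CW} proved that
\[C^*\lsp\cong\cp\]
for every normal labelled space. Here $\F$ is the free group on the alphabet and $\T$ is the tight spectrum of an inverse semigroup built from the labelled space. Their proof rests on the classification of tight filters in \cite{BCM1}, on the cutting and gluing of filters in \cite{BCM2,BCM3}, and on the gauge-invariant uniqueness theorem of \cite{BCP}.

There is also a route through groupoids. One first identifies the universal algebra with a groupoid $C^*$-algebra \cite{BCM3,COP}, and then recognizes the groupoid as that of a partial action. The second step is carried out for a class of inverse semigroups in \cite{MS} and for generalized Boolean dynamical systems in \cite{CaK}. An algebraic version of the theorem is proved in \cite{BCGW}. In that setting Zhang \cite{Zhang} shows that the action can be built from the inverse semigroup without classifying, cutting or gluing filters. We construct the action in the same spirit.

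In this paper we prove the theorem, for the same action and in the same generality, by writing down the inverse of the canonical map. The algebra $C^*\lsp$ is densely spanned by subspaces $\Cc_t$, $t\in\F$, and the subspace belonging to the identity is a \emph{commutative} algebra, the diagonal. A short induction shows that the canonical map is isometric on the diagonal (Lemma \ref{lem:diagonal}). By the $C^*$-identity it is isometric on every $\Cc_t$, and the inverses of these isometries add up to a homomorphism on the full crossed product. The only result on labelled spaces that we import is that the semigroup in the statement is an inverse semigroup.

The ingredients have precedents. Passing from the unit fibre to the other fibres is standard for Fell bundles \cite{ExelFell}. The induction is a commutative relative of the analysis of the core in \cite{Katsura}, and of the induction on ghost degree in the reduction theorem of \cite{GNN}. That the diagonal has spectrum $\T$ was first proved in \cite{BCM2}; here it is a by-product. What we add is the observation that this one commutative lemma can replace all of the machinery above.

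Section \ref{sec:prelim} fixes the definitions. In Section \ref{sec:action} we construct the partial action, and in Section \ref{sec:iso} we prove the main theorem (Theorem \ref{thm:main}). Section \ref{sec:simple} is not needed for that proof. It derives the other principal result of \cite{CW}, the simplicity criterion (Theorem \ref{thm:simple}). We do not need the second countability assumed there for one implication; simplicity was already characterized without countability in \cite{CK} (see also \cite{Kang}).

\section{Preliminaries}\label{sec:prelim}

No set in this paper is assumed to be countable.

\subsection{Labelled spaces}

Let $\E$ be a directed graph with non-empty sets $\E^0$ of vertices and $\E^1$ of edges, and let $\Lb$ be a map from $\E^1$ onto an alphabet $\A$. We write $\A^*$ for the set of finite words and $\omega$ for the empty word. We regard $\A^*$ as a subset of the free group $\F$ on $\A$, whose identity is then $\omega$.

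For $A\subseteq\E^0$ and $\alpha\in\A^*$, let $r(A,\alpha)$ be the set of endpoints of the paths that start in $A$ and carry the label $\alpha$, with $r(A,\omega)=A$. This set is empty if $\alpha$ labels no path. The map $r(\,\cdot\,,\alpha)$ preserves unions, and $r(r(A,\alpha),\beta)=r(A,\alpha\beta)$. Put
\[r(\alpha)=r(\E^0,\alpha),\qquad \out{A}=\{a\in\A\mid r(A,a)\neq\emptyset\}.\]

Throughout, $\lsp$ is a \emph{normal labelled space}. This means that $\B$ is a family of subsets of $\E^0$ which contains $r(\alpha)$ for all $\alpha\neq\omega$, is closed under finite unions, finite intersections, differences and the maps $r(\,\cdot\,,\alpha)$, and satisfies $r(A\cap B,\alpha)=r(A,\alpha)\cap r(B,\alpha)$ for $A,B\in\B$. From now on the letters $A,B,C$ denote members of $\B$. We call $A$ \emph{regular} if $\out{A}$ is finite and $\out{B}\neq\emptyset$ whenever $\emptyset\neq B\subseteq A$. In particular, $\emptyset$ is regular.

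\subsection{The inverse semigroup and its tight spectrum}

Let $S$ consist of the triples $(\alpha,A,\beta)$ with $\alpha,\beta\in\A^*$ and $A\subseteq r(\alpha)\cap r(\beta)$, where all triples with $A=\emptyset$ are identified with a single element $0$. With $(\alpha,A,\beta)^*=(\beta,A,\alpha)$ and
\begin{equation}\label{eq:product}
(\alpha,A,\beta)(\mu,B,\nu)=
\begin{cases}
(\alpha\gamma,\,r(A,\gamma)\cap B,\,\nu) & \text{if }\mu=\beta\gamma,\\
(\alpha,\,A\cap r(B,\gamma),\,\nu\gamma) & \text{if }\beta=\mu\gamma,\\
0 & \text{otherwise,}
\end{cases}
\end{equation}
$S$ is an inverse semigroup \cite[Proposition 3.4]{BCM1}. Its idempotents are the triples $(\alpha,A,\alpha)$, and they form a commutative subsemigroup $E(S)$.

The \emph{degree} of a non-zero $x=(\alpha,A,\beta)$ is $d(x)=\alpha\beta^{-1}\in\F$. By \eqref{eq:product}, $d(xy)=d(x)d(y)$ whenever $xy\neq0$. Also, $d(x)=\omega$ exactly when $x$ is idempotent. For $A\in\B$ and $a\in\A$ put $e_A=(\omega,A,\omega)$ and $u_a=(a,r(a),\omega)$. Then
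\begin{equation}\label{eq:relS}
e_Ae_B=e_{A\cap B},\qquad e_Au_a=u_ae_{r(A,a)},\qquad u_a^*u_a=e_{r(a)},\qquad u_b^*u_a=0\quad(b\neq a),
\end{equation}
and
\begin{equation}\label{eq:factor}
(a_1\cdots a_m,A,b_1\cdots b_n)=u_{a_1}\cdots u_{a_m}\,e_A\,u_{b_n}^*\cdots u_{b_1}^*.
\end{equation}

A \emph{filter} is a non-empty set $\xi\subseteq E(S)\setminus\{0\}$ such that $ef\in\xi$ if and only if $e,f\in\xi$. A maximal filter is an \emph{ultrafilter}. The filters are topologized as a subspace of $\{0,1\}^{E(S)}$, and the \emph{tight spectrum} $\T$ is the closure of the set of ultrafilters in the space of filters \cite{ExelTight}. We write
\[V_e=\{\xi\in\T\mid e\in\xi\}\quad(e\in E(S)),\qquad W_A=V_{e_A}\quad(A\in\B).\]
Note that $V_{ef}=V_e\cap V_f$.

\subsection{The universal $C^*$-algebra}

The algebra $C^*\lsp$ is universal for projections $p_A$ ($A\in\B$) and partial isometries $s_a$ ($a\in\A$) satisfying
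\begin{enumerate}
\item[(R1)] $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item[(R2)] $p_As_a=s_ap_{r(A,a)}$;
\item[(R3)] $s_a^*s_a=p_{r(a)}$, and $s_b^*s_a=0$ for $b\neq a$;
\item[(R4)] $p_A=\sum_{a\in\out{A}}s_ap_{r(A,a)}s_a^*$ for regular $A$.
\end{enumerate}
Given (R1) and (R2), relation (R4) says that $p_A=p_A\sum_{a\in F}s_as_a^*$ whenever $A$ is regular and $F\supseteq\out{A}$ is finite.

Write $s_\alpha=s_{a_1}\cdots s_{a_n}$ for $\alpha=a_1\cdots a_n$, with the factor $s_\omega$ omitted from products, and put
\[\iota(\alpha,A,\beta)=s_\alpha p_As_\beta^*.\]
Iterating (R2) and (R3) gives $p_As_\gamma=s_\gamma p_{r(A,\gamma)}$, $s_\beta^*s_\beta=p_{r(\beta)}$ for $\beta\neq\omega$, and $s_\beta^*s_\mu=0$ when neither word is a prefix of the other. Comparing with \eqref{eq:product}, we see that $\iota\colon S\to C^*\lsp$ preserves products, adjoints and $0$. Moreover $\iota(e_A)=p_A$ and $\iota(u_a)=s_as_a^*s_a=s_a$.

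\subsection{Partial crossed products}

We compose partially defined maps on the largest possible domain, and $\subseteq$ between maps means ``is a restriction of''. The image of a set means the image of its intersection with the domain.

A \emph{partial action} of $\F$ on a locally compact Hausdorff space $X$ is a family of homeomorphisms $\phi_t\colon V_{t^{-1}}\to V_t$ between open sets such that $\phi_\omega=\mathrm{id}_X$, $\phi_{t^{-1}}=\phi_t^{-1}$ and $\phi_s\phi_t\subseteq\phi_{st}$. It is \emph{semi-saturated} if $\phi_s\phi_t=\phi_{st}$ whenever $|st|=|s|+|t|$, and \emph{orthogonal} if $V_a\cap V_b=\emptyset$ for distinct letters $a,b$.

Put $\ph_t(g)=g\circ\phi_{t^{-1}}$ for $g\in C_0(V_{t^{-1}})$. The algebraic direct sum $\bigoplus_{t}C_0(V_t)\delta_t$ is a $*$-algebra under
\[(g\delta_s)(h\delta_t)=\ph_s\bigl(\ph_{s^{-1}}(g)h\bigr)\delta_{st},\qquad (g\delta_t)^*=\ph_{t^{-1}}(\bar g)\delta_{t^{-1}}.\]
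Its largest $C^*$-seminorm is a norm, in which $\|g\delta_t\|=\|g\|_\infty$, and the \emph{crossed product} $C_0(X)\rtimes_{\ph}\F$ is the completion \cite[Chapters 11 and 17]{ExelBook}. Thus every $*$-homomorphism from the direct sum to a $C^*$-algebra extends to the crossed product.

\section{The partial action on the tight spectrum}\label{sec:action}

In this section we construct the partial action and verify two identities between subsets of $\T$. We begin with two general facts about tight spectra, which come from \cite{ExelTight,EP} and whose proofs we recall.

\begin{lemma}\label{lem:topology}
\leavevmode
\begin{enumerate}[(i)]
\item Each $V_e$ is compact and open, and $V_e\neq\emptyset$ for $e\neq0$. The functions $1_{V_e}$ span a dense subspace of $C_0(\T)$.
\item Every non-empty open subset of $\T$ contains $V_f$ for some $f\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The filters containing $e$ form a set that is closed in $\{0,1\}^{E(S)}$ and open in the space of filters. If $e\neq0$, Zorn's lemma provides an ultrafilter in it. The last assertion is the Stone--Weierstrass theorem.

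(ii) The open set contains an ultrafilter $\xi$ together with a neighbourhood of $\xi$ of the form $V_e\setminus(V_{e_1}\cup\dots\cup V_{e_n})$. For each $i$ there is $f_i\in\xi$ with $e_if_i=0$, since otherwise $\xi$ and $e_i$ would generate a larger filter. Take $f=ef_1\cdots f_n\in\xi$.
\end{proof}

\begin{lemma}\label{lem:theta}
For $x\in S$, the formula $\theta_x(\xi)=\{e\in E(S)\mid x^*ex\in\xi\}$ defines a homeomorphism $\theta_x\colon V_{x^*x}\to V_{xx^*}$. We have $\theta_x\theta_y=\theta_{xy}$, $\theta_{x^*}=\theta_x^{-1}$, and $\theta_e=\mathrm{id}_{V_e}$ for $e\in E(S)$.
\end{lemma}

\begin{proof}
First let $\xi$ be any filter. The map $e\mapsto x^*ex$ preserves products and $0$, and its largest value is $x^*x$. So $\theta_x(\xi)$ is a filter if $x^*x\in\xi$, and is empty otherwise. The formula shows that $\theta_x$ is continuous, that $\theta_x(\theta_y(\xi))=\theta_{xy}(\xi)$, and that $\theta_e(\xi)=\xi$ for $e\in\xi$. Hence $\theta_x$ and $\theta_{x^*}$ are mutually inverse homeomorphisms between the open set of filters containing $x^*x$ and that of filters containing $xx^*$. They preserve inclusion, hence ultrafilters, and hence $\T$ by continuity.
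\end{proof}

Put $u_{a^{-1}}=u_a^*$ for $a\in\A$. If $t\neq\omega$ has reduced form $t_1\cdots t_n$ with $t_i\in\A\cup\A^{-1}$, define
\[u_t=u_{t_1}\cdots u_{t_n},\qquad V_t=V_{u_tu_t^*},\qquad \phi_t=\theta_{u_t}=\phi_{t_1}\cdots\phi_{t_n}.\]
Let $V_\omega=\T$ and $\phi_\omega=\mathrm{id}_\T$. In particular, $V_a=V_{(a,r(a),a)}$ and $V_{a^{-1}}=W_{r(a)}$.

\begin{proposition}\label{prop:action}
The family $\Phi=(\{V_t\}_{t\in\F},\{\phi_t\}_{t\in\F})$ is a partial action on $\T$, and it is semi-saturated and orthogonal. Moreover, $\theta_x\subseteq\phi_{d(x)}$ for every non-zero $x\in S$.
\end{proposition}

\begin{proof}
Cancelling a pair $aa^{-1}$ or $a^{-1}a$ in a word removes a partial identity map from the corresponding composite, which can only enlarge the domain. So $\phi_s\phi_t\subseteq\phi_{st}$, with equality if nothing cancels. Orthogonality follows from $u_b^*u_a=0$. For $x=(\alpha,A,\beta)$, equation \eqref{eq:factor} gives $\theta_x=\phi_\alpha\,\mathrm{id}_{W_A}\,\phi_{\beta^{-1}}\subseteq\phi_{\alpha\beta^{-1}}$.
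\end{proof}

\begin{remark}
This is the action of \cite[Section 3]{CW}. That action is also obtained by composing along reduced words, and its map $\phi_a^{-1}$ is the cutting map. By definition, cutting deletes the initial letter $a$ and takes upward closures in $\B$, so it sends $\xi\in V_a$ to
\[\{(\gamma,C,\gamma)\in E(S)\mid (a\gamma,B,a\gamma)\in\xi\text{ for some }B\subseteq C\}.\]
Since $u_a(\gamma,C,\gamma)u_a^*=(a\gamma,C\cap r(a\gamma),a\gamma)$, this set is $\theta_{u_a^*}(\xi)$.
\end{remark}

\begin{lemma}\label{lem:covers}
We have $W_{A\cup B}=W_A\cup W_B$ for all $A,B\in\B$. If $A$ is regular, then $W_A\subseteq\bigcup_{a\in\out{A}}V_a$.
\end{lemma}

\begin{proof}
By \eqref{eq:product} and Lemma \ref{lem:topology}(i),
\begin{equation}\label{eq:meet}
V_{(\alpha,C,\alpha)}\cap W_A\neq\emptyset\iff C\cap r(A,\alpha)\neq\emptyset.
\end{equation}
Clearly $W_A\cup W_B\subseteq W_{A\cup B}$. In each of the two remaining inclusions, the left side minus the right side is open. By Lemma \ref{lem:topology}(ii), it is enough to show that any $V=V_{(\alpha,C,\alpha)}$ which meets the left side also meets the right side.

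For the first inclusion this follows from \eqref{eq:meet}, as $r(\,\cdot\,,\alpha)$ preserves unions. For the second, suppose that $C\cap r(A,\alpha)\neq\emptyset$. If $\alpha$ begins with a letter $a$, then $a\in\out{A}$ and $V\subseteq V_a$. If $\alpha=\omega$, regularity gives a letter $a$ with $r(C\cap A,a)\neq\emptyset$. Then $a\in\out{A}$, and $V=W_C$ meets $V_a$ by \eqref{eq:meet}.
\end{proof}

\section{The isomorphism with the crossed product}\label{sec:iso}

In this section we define the canonical map and invert it one degree at a time. For $t\in\F$, let $\Cc_t\subseteq C^*\lsp$ be the closed linear span of the elements $\iota(x)$ with $x\neq0$ and $d(x)=t$. Then
\begin{equation}\label{eq:grading}
\Cc_s\Cc_t\subseteq\Cc_{st},\qquad \Cc_t^*=\Cc_{t^{-1}},
\end{equation}
and the \emph{diagonal} $\Cc_\omega$ is the closed span of the commuting projections $\iota(e)$, $e\in E(S)$.

\begin{lemma}\label{lem:psi}
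There is a $*$-homomorphism $\psi\colon C^*\lsp\to\cp$ such that $\psi(\iota(x))=1_{V_{xx^*}}\delta_{d(x)}$ for all non-zero $x\in S$.
\end{lemma}

\begin{proof}
Put $\rho(x)=1_{V_{xx^*}}\delta_{d(x)}$ and $\rho(0)=0$. For non-zero $x$ and $y$, the inclusion $\theta_x\subseteq\phi_{d(x)}$ gives $\rho(x)^*=\rho(x^*)$ and
\[\rho(x)\rho(y)=1_{\theta_x(V_{x^*x}\cap V_{yy^*})}\,\delta_{d(x)d(y)}=\rho(xy),\]
because $\theta_x(V_{x^*x}\cap V_{yy^*})$ is the range of $\theta_x\theta_y=\theta_{xy}$. So the elements $\rho(e_A)=1_{W_A}\delta_\omega$ are projections, and the elements $\rho(u_a)=1_{V_a}\delta_a$ are partial isometries with range projections $1_{V_a}\delta_\omega$. They satisfy (R4) and the union rule in (R1) by Lemma \ref{lem:covers}, and the remaining relations by \eqref{eq:relS}. The universal property gives $\psi$, and $\psi\circ\iota=\rho$ by \eqref{eq:factor}.
\end{proof}

The next lemma is the heart of the proof.

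\begin{lemma}\label{lem:diagonal}
Let $\pi$ be a $*$-homomorphism from $C^*\lsp$ to a $C^*$-algebra such that $\pi(p_A)\neq0$ for all $A\neq\emptyset$. Then $\pi$ is isometric on $\Cc_\omega$.
\end{lemma}

\begin{proof}
Let $D_n$ be the linear span of the projections $\iota(\alpha,A,\alpha)$ with $|\alpha|\leq n$. By \eqref{eq:product}, $D_n$ is a commutative $*$-algebra, and $s_a^*D_ns_a\subseteq D_{n-1}$ for $n\geq1$. Finitely many commuting projections generate a finite-dimensional $C^*$-algebra, on which an injective $*$-homomorphism is isometric. It therefore suffices to show that $\pi$ is injective on each $D_n$, and we do so by induction.

Let $c\in D_n\cap\ker\pi$. Using (R1), write
\[c=\sum_i\lambda_ip_{A_i}+c',\]
where the $A_i$ are disjoint and non-empty, $\lambda_i\neq0$, and $c'$ is a linear combination of projections $\iota(\alpha,B,\alpha)$ with $1\leq|\alpha|\leq n$. If $n=0$, then $c'=0$ and $\lambda_ip_{A_i}=p_{A_i}c\in\ker\pi$, so the sum is empty and $c=0$.

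Let $n\geq1$. Let $F$ be the finite set of first letters of the words occurring in $c'$, and put $q=\sum_{a\in F}s_as_a^*$. Then $c'q=c'$. On the other hand, $s_a^*cs_a=0$ for every letter $a$ by induction. As $c$ commutes with $s_as_a^*$, we get $cs_as_a^*=s_a(s_a^*cs_a)s_a^*=0$, so $cq=0$. Therefore
\begin{equation}\label{eq:gap}
c=c-cq=\sum_i\lambda_i(p_{A_i}-p_{A_i}q).
\end{equation}
Fix $i$, and put $A=A_i$ and $z=p_A-p_Aq$. Then $z=\lambda_i^{-1}p_Ac\in\ker\pi$. If $a\notin F$, then $p_{r(A,a)}=s_a^*zs_a\in\ker\pi$, so $r(A,a)=\emptyset$. If $B\subseteq A$ and $\out{B}=\emptyset$, then $p_Bq=0$ by (R2), so $p_B=p_Bz\in\ker\pi$ and $B=\emptyset$. Thus $\out{A}\subseteq F$ and $A$ is regular, and (R4) gives $z=0$. Every term of \eqref{eq:gap} vanishes, so $c=0$.
\end{proof}

\begin{theorem}[de Castro and van Wyk]\label{thm:main}
For every normal labelled space $\lsp$, the assignments
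\[p_A\mapsto 1_{W_A}\delta_\omega,\qquad s_a\mapsto 1_{V_a}\delta_a\]
extend to a $*$-isomorphism $\psi\colon C^*\lsp\to\cp$.
\end{theorem}

\begin{proof}
Let $\psi$ be as in Lemma \ref{lem:psi}. Since $W_A\neq\emptyset$ for $A\neq\emptyset$, Lemma \ref{lem:diagonal} applies to $\psi$. If $c\in\Cc_t$, then $c^*c\in\Cc_\omega$, and so
\[\|\psi(c)\|^2=\|\psi(c^*c)\|=\|c^*c\|=\|c\|^2.\]
Thus $\psi$ maps $\Cc_t$ isometrically into $C_0(V_t)\delta_t$. The image is closed. For each $e\in E(S)$ it contains $1_{V_e\cap V_t}\delta_t$, which is the image of $\iota(eu_t)$, or of $\iota(e)$ if $t=\omega$. By Lemma \ref{lem:topology}(i), the image is all of $C_0(V_t)\delta_t$.

Let $\kappa_t\colon C_0(V_t)\delta_t\to\Cc_t$ be the inverse of this bijection. For $v\in C_0(V_s)\delta_s$ and $w\in C_0(V_t)\delta_t$, the product $\kappa_s(v)\kappa_t(w)$ lies in $\Cc_{st}$ by \eqref{eq:grading} and is sent by $\psi$ to $vw$, so it equals $\kappa_{st}(vw)$. In the same way, $\kappa_t(w)^*=\kappa_{t^{-1}}(w^*)$. Hence the maps $\kappa_t$ add up to a $*$-homomorphism on $\bigoplus_tC_0(V_t)\delta_t$, which extends to a $*$-homomorphism $\kappa\colon\cp\to C^*\lsp$. The composite $\psi\kappa$ fixes every $g\delta_t$, and $\kappa\psi$ fixes every $p_A$ and $s_a$. So $\kappa$ is the inverse of $\psi$.
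\end{proof}

\section{The simplicity criterion}\label{sec:simple}

In this section we derive the simplicity criterion of \cite[Section 6]{CW}. We identify $C^*\lsp$ with $\cp$ through $\psi$. The action $\Phi$ is \emph{topologically free} if no $\phi_t$ with $t\neq\omega$ fixes a non-empty open set pointwise. It is \emph{minimal} if $\T$ has no open invariant subsets other than $\emptyset$ and $\T$. The corresponding conditions on the labelled space are taken from \cite{COP,CW}.

\begin{definition}
Let $\gamma=\gamma_1\cdots\gamma_m$ be a non-empty word and let $A\neq\emptyset$. The pair $(\gamma,A)$ is a \emph{cycle} if $r(B,\gamma)=B$ for all $B\subseteq A$. It has \emph{no exit} if $\out{B}=\{\gamma_{k+1}\}$ whenever $0\leq k<m$ and $\emptyset\neq B\subseteq r(A,\gamma_1\cdots\gamma_k)$. \emph{Condition $(L_\B)$} says that there is no cycle without an exit.

A non-empty set $H\subseteq\B$ is \emph{hereditary} if it is closed under finite unions, under the maps $r(\,\cdot\,,\alpha)$ and under passing to subsets in $\B$. It is \emph{saturated} if it contains every regular $A$ such that $r(A,a)\in H$ for all $a\in\A$.
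\end{definition}

The set $\theta_x(V_e)$ is the range of $\theta_{xe}$, namely $V_{xex^*}$. Hence, for $\alpha\in\A^*$,
\begin{equation}\label{eq:images}
\phi_\alpha(W_A)=V_{(\alpha,A\cap r(\alpha),\alpha)},\qquad \phi_\alpha^{-1}(W_A)=W_{r(A,\alpha)}.
\end{equation}
In particular, $a\in\out{A}$ if and only if $W_A$ meets $V_a$. Together with orthogonality and Lemma \ref{lem:covers}, this gives, for finite $F\subseteq\A$,
\begin{equation}\label{eq:regular}
W_A\subseteq\bigcup_{a\in F}V_a\iff A\text{ is regular and }\out{A}\subseteq F.
\end{equation}
Lemma \ref{lem:covers} also gives $W_{B\setminus A}=W_B\setminus W_A$, so the map $A\mapsto W_A$ is injective.

\begin{lemma}\label{lem:free}
The action $\Phi$ is topologically free if and only if condition $(L_\B)$ holds.
\end{lemma}

\begin{proof}
We first show that $(\gamma,A)$ is a cycle without an exit exactly when $\phi_\gamma$ fixes $W_A$ pointwise. By \eqref{eq:images}, being a cycle means that $\phi_\gamma^{-1}(W_B)=W_B$ for all $B\subseteq A$. By \eqref{eq:regular}, having no exit means that $\phi_{\gamma_1\cdots\gamma_k}^{-1}(W_A)\subseteq V_{\gamma_{k+1}}$ for $0\leq k<|\gamma|$, that is, $W_A\subseteq V_\gamma$. Both properties hold if $\phi_\gamma$ fixes $W_A$ pointwise.

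Conversely, they imply that $W_B=\phi_{\gamma^n}(W_B)=V_{(\gamma^n,B,\gamma^n)}$ for all $B\subseteq A$ and $n\geq1$. Given $e=(\alpha,C,\alpha)$, take $n>|\alpha|$. Then $e(\gamma^n,A,\gamma^n)=(\gamma^n,B,\gamma^n)$ for some $B\subseteq A$, so $V_e\cap W_A=W_B$ is mapped onto itself by $\phi_\gamma$. As the sets $V_e$ separate points, $\phi_\gamma$ fixes $W_A$ pointwise.

It remains to find such a pair when $\Phi$ is not topologically free. By Lemma \ref{lem:topology}(ii), some $\phi_s$ with $s\neq\omega$ then fixes a non-empty set $V_{(\mu,A,\mu)}$ pointwise, and so $\phi_{\mu^{-1}s\mu}$ fixes $W_A$ pointwise. Choose a shortest $t\neq\omega$ such that $\phi_t$ fixes some non-empty $W_A$ pointwise. By orthogonality the reduced form of $t$ has no subword $a^{-1}b$ with $a,b\in\A$, so it is $\alpha\beta^{-1}$ with $\alpha,\beta\in\A^*$. If both words were non-empty, with first letters $a$ and $b$, then $W_A\subseteq V_a\cap V_b$ and $a=b$. The shorter element $a^{-1}ta$ would then fix $\phi_a^{-1}(W_A)=W_{r(A,a)}\neq\emptyset$ pointwise. Hence $t$ or $t^{-1}$ lies in $\A^*$, as required.
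\end{proof}

The next proof follows the compactness argument of \cite{COP,CW}.

\begin{lemma}\label{lem:minimal}
If $\Phi$ is minimal, then every hereditary saturated set $H\neq\{\emptyset\}$ equals $\B$.
\end{lemma}

\begin{proof}
Let $U_n$ be the union of the open sets $\phi_\alpha(W_A)$ with $A\in H$, $\alpha\in\A^*$ and $|\alpha|\leq n$. For $a\in\A$ we have $\phi_a(U_n)\subseteq U_{n+1}$ and, by \eqref{eq:images} and orthogonality, $\phi_a^{-1}(U_{n+1})\subseteq U_n$. So $\bigcup_nU_n$ is open, invariant and non-empty, and hence equals $\T$. By compactness, each $W_B$ lies in some $U_n$. We show by induction on $n$ that this forces $B\in H$.

Cover $W_B$ by finitely many of the sets $\phi_{\alpha_i}(W_{A_i})$ that make up $U_n$. Let $A\in H$ be the union of the $A_i$ with $\alpha_i=\omega$, and let $F$ be the set of first letters of the other $\alpha_i$. Then $W_{B\setminus A}\subseteq\bigcup_{a\in F}V_a$. If $n=0$, then $F$ is empty and $B\subseteq A$. Otherwise $B\setminus A$ is regular by \eqref{eq:regular}, and $W_{r(B\setminus A,a)}\subseteq\phi_a^{-1}(U_n)\subseteq U_{n-1}$ for all $a$. Induction and saturation give $B\setminus A\in H$. In both cases $B\in H$.
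\end{proof}

We also need a uniqueness theorem. Its proof combines the compression argument of \cite{ELQ} with the usual averaging over the circle.

\begin{lemma}\label{lem:unique}
Suppose that $\Phi$ is topologically free. If a closed ideal $I$ of $C^*\lsp$ contains no $p_A$ with $A\neq\emptyset$, then $I=0$.
\end{lemma}

\begin{proof}
Let $t\neq\omega$. Every non-empty open set $O$ contains a non-empty open set $O'$ with $\phi_t(O')\cap O'=\emptyset$: take $O\setminus V_{t^{-1}}$ if this is non-empty, and otherwise a small neighbourhood of a point moved by $\phi_t$.

For a finite sum $c=\sum_tg_t\delta_t$ put $P(c)=g_\omega$, and let $\varepsilon>0$. Shrinking finitely many times as above and using Lemma \ref{lem:topology}(ii), we find $e\neq0$ such that $|g_\omega|>\|g_\omega\|-\varepsilon$ on $V_e$, and $\phi_t(V_e)\cap V_e=\emptyset$ for each $t\neq\omega$ occurring in $c$. Then $\iota(e)c\,\iota(e)=1_{V_e}g_\omega\delta_\omega$. By Lemma \ref{lem:diagonal} the quotient map by $I$ is isometric on $\Cc_\omega$, so $\|c+I\|\geq\|P(c)\|-\varepsilon$. Hence $P$ extends to a contraction on $C^*\lsp$ that vanishes on $I$.

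The universal property gives a continuous action $\sigma$ of the circle such that $\sigma_z$ multiplies $\iota(\alpha,A,\beta)$ by $z^{|\alpha|-|\beta|}$. Since $P\sigma_z=P$, the map $P$ vanishes on the closed ideal $J$ spanned by all the $\sigma_z(I)$. Let $M$ be the linear span of the elements $\iota(\alpha,A,\beta)$ with $|\alpha|=|\beta|$. Every $c\in M$ is a finite sum $\sum_tg_t\delta_t$, and $P(cc^*)=\sum_t|g_t|^2$. So $M\cap J=0$.

Next, $M$ is a union of finite-dimensional $C^*$-algebras. Indeed, take finitely many triples $(\alpha_i,A_i,\beta_i)$ with $|\alpha_i|=|\beta_i|\leq n$ and letters in a finite set $F$. Consider all $(\alpha,A,\beta)\in S$ such that $\alpha,\beta\in F^k$ for some $k\leq n$, and $A$ is an intersection of one or more sets $r(A_i,\gamma)$ with $\gamma\in F^*$ and $|\gamma|\leq k$. Together with $0$ they form a finite set that contains the given triples and, by \eqref{eq:product}, is closed under products and adjoints.

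It follows that the quotient map by $J$ is isometric on $M$, so $\overline{M}\cap J=0$. For $c\in I$, the average $\int\sigma_z(c^*c)\,dz$ with respect to Haar measure lies in $\overline{M}\cap J$. It is therefore zero, and so $c=0$.
\end{proof}

\begin{theorem}\label{thm:simple}
For a normal labelled space $\lsp$ the following are equivalent:
\begin{enumerate}[(i)]
\item $C^*\lsp$ is simple;
\item $\Phi$ is topologically free and minimal;
\item condition $(L_\B)$ holds, and $\B$ has no hereditary saturated subsets other than $\{\emptyset\}$ and $\B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). For a non-empty invariant set $Y\subseteq\T$, represent the crossed product on $\ell^2(Y)$ by letting $g\delta_t$ send the basis vector $\epsilon_\xi$ to $g(\phi_t(\xi))\epsilon_{\phi_t(\xi)}$ if $\xi\in V_{t^{-1}}$, and to $0$ otherwise. This representation $\pi_Y$ is non-zero, hence faithful. If $U\neq\T$ is open and invariant, then $\pi_{\T\setminus U}$ annihilates $C_0(U)\delta_\omega$, so $U=\emptyset$. If $t\neq\omega$ and $\phi_t$ fixes an open set $U$ pointwise, then $\pi_\T$ annihilates $g\delta_t-g\delta_\omega$ for all $g\in C_0(U)$, so again $U=\emptyset$.

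(ii)$\Rightarrow$(iii). Apply Lemmas \ref{lem:free} and \ref{lem:minimal}.

(iii)$\Rightarrow$(i). Let $I$ be a proper closed ideal and let $H=\{A\in\B\mid p_A\in I\}$. This set is hereditary by (R1) and the identity $p_{r(A,\alpha)}=s_\alpha^*p_As_\alpha$, and it is saturated by (R4). Since $s_a=s_ap_{r(a)}$ and $I$ is proper, $H\neq\B$. Hence $H=\{\emptyset\}$, and $I=0$ by Lemmas \ref{lem:free} and \ref{lem:unique}.
\end{proof}

\end{document}
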